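\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ev}{{\bar 0}}
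\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Structure theory of finite Lie pseudo-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A Lie pseudoalgebra is a Lie conformal algebra in several variables: the ring $\CC[\partial]$ is replaced by the enveloping algebra $H=U(\fd)$ of a finite-dimensional Lie algebra $\fd$ \cite{BDK}. It is called finite if it is finitely generated over $H$. A finite Lie pseudo-superalgebra has a largest solvable ideal, with semisimple quotient, so the structure theory begins with the simple and semisimple ones.

These have been described in two cases. Bakalov, D'Andrea and Kac \cite{BDK} treated arbitrary $\fd$ when the odd part is zero. For $\dim\fd=1$, Fattori and Kac \cite{FK} found the simple superalgebras, and Fattori, Kac and Retakh \cite{FKR} the semisimple ones. For superalgebras in several variables we know only of examples, such as those in \cite{CCK1,CCK2}.

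Our main result, Theorem~\ref{main}, describes the finite semisimple Lie pseudo-superalgebras over $U(\fd)$ for every $\fd$. It gives something new even for $\dim\fd=1$: the rank condition in \cite[Theorem 5.1]{FKR} is sufficient for semisimplicity but not necessary (Example~\ref{counter}), and we replace it by one that is both. The simple pseudo-superalgebras correspond bijectively to classes of certain triples $(\fk,\cS,\varphi)$, where $\fk$ is a subalgebra of $\fd$, $\cS$ is a simple linearly compact Lie superalgebra, and $\varphi$ is an action of $\fk$ on $\cS$ (Theorem~\ref{simple}). We determine the possible $\varphi$ for all ten series and five exceptional superalgebras of Kac's list \cite{K1,CK1} (Theorem~\ref{list}).

One would expect this to exhaust the simple pseudo-superalgebras with $\dim\cS=\infty$. It does not, because Kac's list has an omission. For every even $m$ we construct a simple filtered deformation of $SKO(m,m+1;1)$ which is not on that list (Theorem~\ref{new}). For this reason Theorems~\ref{simple} and~\ref{main} are proved without any classification of linearly compact superalgebras. Theorem~\ref{list} includes the new series, but we do not prove that the enlarged list of superalgebras $\cS$ is complete.

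The use of annihilation algebras, reconstruction and the Cartan--Guillemin theorem comes from \cite{BDK,FK}; for the duality with coalgebras see also \cite{BL}. The reduction to the socle follows \cite{B,C,FKR}. In place of the computations of derivations in \cite{FKR} and the growth estimates in \cite{BDK,FK}, we use the fact that the dual of an annihilation algebra has no $H$-torsion.

Section~\ref{s1} contains definitions and general lemmas. Minimal ideals are determined in Section~\ref{s2}, simple pseudo-superalgebras in Section~\ref{s3}, and semisimple ones in Section~\ref{s4}. The new series is constructed in Section~\ref{s5}, and the actions $\varphi$ are listed in Section~\ref{s6}.

\section{Basic definitions and constructions}\label{s1}

The base field is $\CC$. Submodules and ideals are $\mathbb Z/2\mathbb Z$-graded, and the usual sign rule is in force. We fix a finite-dimensional Lie algebra $\fd$ and put $H=U(\fd)$, with coproduct $\Delta_H$. This is a Noetherian domain with a skew field of fractions, so rank and torsion of $H$-modules are defined. A submodule has \emph{full rank} if the quotient by it is torsion.

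\subsection{Pseudo-superalgebras}
A \emph{Lie pseudo-superalgebra} is a graded left $H$-module $L$ with an even $H\otimes H$-linear map $L\otimes L\to(H\otimes H)\otimes_HL$, $a\otimes b\mapsto[a*b]$, such that
\begin{align*}
[b*a]&=-(-1)^{p(a)p(b)}\sigma[a*b],\\
[a*[b*c]]&=[[a*b]*c]+(-1)^{p(a)p(b)}\sigma[b*[a*c]].
\end{align*}
Here $\sigma$ permutes the first two copies of $H$, and brackets are composed as in \cite{BDK}. For $\fd=\CC\partial$ this is a Lie conformal superalgebra. A Lie superalgebra $\fg$ gives the current pseudo-superalgebra $\Cur\fg=H\otimes\fg$, with $[a*b]=(1\otimes1)\otimes_H[a,b]$ for $a,b\in\fg$.

For submodules $A,B$, let $[A,B]$ be the least submodule $C$ with $[A*B]\subset(H\otimes H)\otimes_HC$, and let $A'=[A,A]$. We call $L$ \emph{simple} if $L'\ne0$ and its only ideals are $0$ and $L$, and \emph{semisimple} if it has no nonzero abelian ideal.

The right $H$-module $H\otimes H$ is freely generated by a basis of $H\otimes1$, and also by a basis of $1\otimes H$ \cite[Section 2.3]{BDK}. Two consequences will be used often. First, $f\otimes g$ acts injectively on $(H\otimes H)\otimes_HN$ for any module $N$ and nonzero $f,g\in H$. Second,
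\begin{equation}\label{tf}
\text{if $V$ is finite and torsion-free, then $V\otimes W$ is torsion-free for all $W$.}
\end{equation}
Indeed, $V$ embeds in a free module, and $H\otimes W$ with the diagonal action is free.

\begin{lemma}\label{sat}
If $A\subset A_1$ and $B\subset B_1$ are submodules of full rank, then $[A_1,B_1]=[A,B]$. In particular, the torsion of $L$ is central.
\end{lemma}

\begin{proof}
For $a\in A_1$, $b\in B_1$ choose nonzero $f,g$ with $fa\in A$, $gb\in B$. Then $f\otimes g$ kills the image of $[a*b]$ in $(H\otimes H)\otimes_H(L/[A,B])$, so this image is zero.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemmas 1.4 and 5.2]{FKR}}]\label{socle}
Let $L$ be finite and semisimple. Every nonzero ideal contains a minimal ideal. There are finitely many minimal ideals, and their sum, the \emph{socle}, is direct.
\end{lemma}

\begin{proof}
Inside the given ideal choose a nonzero ideal $I$ of least rank. A nonzero ideal $K\subset I$ has full rank in $I$, so $0\neq[L,I]=[L,K]\subset K$. Thus $[L,I]$ is minimal. Distinct minimal ideals commute and none is abelian, so their sum is direct. Each has positive rank by Lemma~\ref{sat}.
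\end{proof}

\subsection{Annihilation algebras and reconstruction}
For a finite left or right module $L$ put $L^\vee=\Hom_H(L,H)$. This is a finite torsion-free module on the other side, of the same rank. It separates the points of $L$ if $L$ is torsion-free. If $I$ is a submodule of $L$ or of $L^\vee$, its annihilator $I^\perp$ in the other has rank $\rk L-\rk I$.

A \emph{$\fd$-algebra} is a linearly compact Lie superalgebra $\cM$ on which $\fd$ acts by even continuous derivations. Its continuous dual $V=\cM^*$ is a right $H$-module with an $H$-linear Lie cobracket $\delta:V\to V\otimes V$, and every such $V$ arises in this way. We call $\cM$ \emph{cofinite} if $V$ is finite.

Consider $H$-valued pairings of $L$ with $V$ such that $\langle ha,vk\rangle=h\langle a,v\rangle k$ and
\begin{equation}\label{pair}
\langle[a*b],v\rangle=\langle a\otimes b,\delta v\rangle\in H\otimes H,
\end{equation}
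where $\langle F\otimes_Hc,v\rangle=F\,\Delta_H\langle c,v\rangle$. For finite modules, finite presentations give
\[
\Hom_{H\otimes H}(L\otimes M,H\otimes H)=L^\vee\otimes M^\vee,\qquad
\Hom_H(V,H\otimes H)=(H\otimes H)\otimes_HV^\vee .
\]
Hence \eqref{pair} defines a cobracket on $L^\vee$ when $L$ is given, and a pseudobracket on $V^\vee$ when $V$ is given. The axioms correspond, because \eqref{pair} implies $\langle[[a*b]*c],v\rangle=\langle a\otimes b\otimes c,(\delta\otimes1)\delta v\rangle$. We obtain the \emph{annihilation algebra} and the \emph{reconstruction}
\[
\cA(L)=(L^\vee)^*,\qquad \cC(\cM)=(\cM^*)^\vee .
\]
Homomorphisms $L\to\cC(\cM)$ correspond naturally to continuous homomorphisms of $\fd$-algebras $\cA(L)\to\cM$, since both are pairings satisfying \eqref{pair}.

For an ideal $M\subset L$, the same formula defines $\delta:M^\vee\to L^\vee\otimes M^\vee$. This gives a continuous action of $\fd\ltimes\cA(L)$ on $\cA(M)$ by derivations, which include all inner ones.

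If a linearly compact $\cD$ acts faithfully and continuously on $\cM$, the matrix coefficients $y\mapsto v(yu)$, $u\in\cM$, $v\in\cM^*$, span $\cD^*$. So any continuous action on $\cM$ by operators from $\cD$ is given by a continuous homomorphism to $\cD$.

\begin{lemma}\label{key}
Let $\cM$ be a closed $\fd$-stable ideal of a cofinite $\fd$-algebra $\cD$, with $\cM^*$ torsion-free. Let $P$ be the ideal $\cC(\cM)$ of $\cC(\cD)$, and $L$ a subalgebra of $\cC(\cD)$.
\begin{enumerate}
\item If $L\cap P$ has full rank in $P$, the image of $\cA(L)$ in $\cD$ contains $\cM$.
\item Suppose that $0$ and $\cM$ are the only closed subspaces of $\cM$ stable under $\fd\ltimes\cA(L)$. Then every nonzero submodule $I\subset P$ with $[L,I]\subset I$ has full rank, and $I'=P'$.
\item If $\cD$ acts faithfully on $\cM$, every submodule of full rank in $P$ has zero centralizer in $\cC(\cD)$.
\end{enumerate}
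\end{lemma}

\begin{proof}
A submodule of $P$ has full rank exactly when it separates the points of $\cM^*$. So in (1) the map $\cA(L\cap P)\to\cM$ is onto, and it factors through $\cA(L)$.

In (2), formula \eqref{pair} shows that $\delta(I^\perp)\subset L^\vee\otimes I^\perp$. Thus $I^\perp$ is a proper $\fd\ltimes\cA(L)$-submodule of $\cM^*$, and so it is zero. Now apply Lemma~\ref{sat}.

In (3), formula \eqref{pair} shows that an element of the centralizer kills all matrix coefficients of $\cM$, and these span $\cD^*$.
\end{proof}

\subsection{Linearly compact superalgebras}
Let $\Lambda(r,n)=\CC[[x_1,\dots,x_r]]\otimes\Lambda(n)$, where $\Lambda(n)$ is the Grassmann algebra on $\xi_1,\dots,\xi_n$. Write $\fm$ for its maximal ideal and $W(r,n)$ for its continuous derivations. A subalgebra of $W(r,n)$ is \emph{transitive} if its values at the origin span the tangent space. A closed subalgebra is transitive if and only if it preserves no nonzero proper closed ideal \cite[Theorem 1.1(b)]{CK1}. We need the super version of the Cartan--Guillemin theorem \cite{G}.

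\begin{theorem}[{\cite[Theorem 2.7, Corollary 2.8, Proposition 2.12]{FK}}]\label{CG}
A non-abelian minimal closed ideal of a linearly compact Lie superalgebra is isomorphic to $\cS\hot\Lambda(r,n)$ with $\cS$ simple and linearly compact. For any such $\cS$,
\[
\Der(\cS\hot\Lambda(r,n))=(\Der\cS\hot\Lambda(r,n))\rtimes W(r,n).
\]
\end{theorem}

\begin{lemma}\label{ideals}
Every proper closed ideal of $\cS\hot\Lambda(r,n)$ lies in $\cS\hot\fm$. If it is stable under an algebra of derivations with transitive image in $W(r,n)$, it is zero.
\end{lemma}

\begin{proof}
An ideal not contained in $\cS\hot\fm$ maps onto $\cS$. Bracketing with $\cS\hot\fm^k$ shows that its leading terms fill each $\cS\otimes\fm^k/\fm^{k+1}$, so it is dense. For the second claim, the order of vanishing of a nonzero element of $\cS\hot\fm$ is lowered by one of the given derivations.
\end{proof}

For a subalgebra $\fk\subset\fd$ and a $\fk$-module $F$, let $\fd$ act on $\Hom_{U(\fk)}(H,F)$ by $(au)(h)=u(ha)$. If $F$ is an algebra on which $\fk$ acts by derivations, this space is an algebra under convolution. In particular $X=H^*$ is a ring of power series in $\dim\fd$ variables.

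\begin{lemma}\label{coind}
Let $\fd$ act on $\Lambda(r,n)$ by even derivations, transitively on the quotient $\Lambda(r,0)$, with isotropy subalgebra $\fk$. Let it act continuously on $B=F\hot\Lambda(r,n)$, compatibly with the Leibniz rule. Put $I=(x_1,\dots,x_r)$. If $n=0$ or $\fk=0$, then
\[
B\to\Hom_{U(\fk)}(H,B/IB),\qquad u\mapsto(h\mapsto hu+IB),
\]
is an isomorphism of $\fd$-modules. It respects any $\Lambda(r,n)$-bilinear product on which $\fd$ acts by derivations.
\end{lemma}

\begin{proof}
In both cases $\fk$ preserves $IB$, so the map is defined, and it clearly respects the action and products. Choose a basis $a_1,\dots,a_r$ of a complement to $\fk$. The target is the space of all $B/IB$-valued functions on ordered monomials in the $a_i$. On the graded space of the $I$-adic filtration, $a_i$ acts as $\sum_jc_{ij}\partial/\partial x_j$, where $(c_{ij})$ is an invertible matrix over $\Lambda(n)_\ev$. Hence the map is bijective on associated graded spaces, and both sides are complete.
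\end{proof}

\subsection{Two constructions}

\begin{definition}\label{adm}
Let $\fk\subset\fd$ be a subalgebra, $\cS$ a simple linearly compact Lie superalgebra, and $\varphi:\fk\to(\Der\cS)_\ev$ a homomorphism. The triple $(\fk,\cS,\varphi)$ is \emph{admissible} if the $U(\fk)$-module $\cS^*$ is finite and of positive rank. Two triples are \emph{equivalent} if they have the same $\fk$ and the $\fk$-algebras $\cS$ are isomorphic.
\end{definition}

For an admissible triple, the $\fd$-algebra $\cM=\Hom_{U(\fk)}(H,\cS)$ has dual $\cS^*\otimes_{U(\fk)}H$, which is finite of positive rank. We put
\[
P(\fk,\cS,\varphi)=\cC(\cM)=H\otimes_{U(\fk)}\Hom_{U(\fk)}(\cS^*,U(\fk)).
\]
If $\fk=0$, admissibility means $\dim\cS<\infty$, and $P=\Cur\cS$. If $\fk\ne0$, we say that $P$ is of \emph{Cartan type}.

For the second construction, let $\fs$ be a finite-dimensional simple Lie superalgebra. Put $\cM=X\otimes\fs\otimes\Lambda(n)$, and let $\fd$ act on $\Der\cM$ by commutators. The derivations of $X$ commuting with $\fd$ form a second copy of $\fd$, and freely generate $\Der X$ over $X$. So Theorem~\ref{CG} gives an isomorphism of $\fd$-modules $\Der\cM\simeq X\otimes F$, where
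\[
F=(\Der\fs\otimes\Lambda(n))\oplus W(0,n)\oplus(\Lambda(n)\otimes\fd)
\]
has trivial action. We put
\[
D(\fs,n)=\cC(\Der\cM)=H\otimes F .
\]
It contains the ideal $\cC(\cM)=\Cur(\fs\otimes\Lambda(n))$.

\begin{definition}\label{trans}
Project $F$ onto $W(0,n)$ and then, by setting $\xi=0$, onto $T=\bigoplus_i\CC\,\partial/\partial\xi_i$. A subalgebra $L\subset D(\fs,n)$ is \emph{transitive} if its image in $H\otimes T$ lies in no $H\otimes T_0$ with $T_0$ a proper subspace of $T$.
\end{definition}

An element $\ell\in T^*\subset(\Der\cM)^*$ vanishes on the image of $\cA(L)$ exactly when $(1\otimes\ell)L=0$, and $\fd$ supplies all even tangent directions. Thus $L$ is transitive if and only if $\fd\ltimes\cA(L)$ has transitive image in $W(\dim\fd,n)$.

\section{Minimal ideals}\label{s2}

This section is devoted to the following result.

\begin{theorem}\label{minimal}
Let $M$ be a non-abelian minimal ideal of a finite Lie pseudo-superalgebra $L$. Then there is a homomorphism, vanishing on the centralizer of $M$, of one of two kinds:
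\begin{enumerate}
\item $L\to D(\fs,n)$, with transitive image, mapping $M$ isomorphically onto $\Cur(\fs\otimes\Lambda(n))$;
\item $L\to P$, with $P$ of Cartan type, mapping $M$ isomorphically onto $P'$.
\end{enumerate}
\end{theorem}

\subsection{A differentiably simple quotient of $\cA(M)$}
By minimality and Lemma~\ref{sat}, $M=M'$ and $M$ is torsion-free. Put $\cE=\fd\ltimes\cA(L)$.

\begin{lemma}\label{least}
The $\cE$-module $M^\vee$ has a least nonzero submodule $V$, and $V$ has full rank.
\end{lemma}

\begin{proof}
Let $U\ne0$ be an $\cE$-submodule. By \eqref{pair}, $U^\perp$ is an ideal of $L$ properly contained in $M$. Hence $U^\perp=0$ and $M^\vee/U$ is torsion. By \eqref{tf}, the induced $H$-linear map $\delta:M^\vee/U\to L^\vee\otimes(M^\vee/U)$ is zero. So $U$ contains the submodule $V=\cA(L)M^\vee$, which is nonzero because $[L,M]\ne0$.
\end{proof}

Thus $\cM=V^*$ is a cofinite quotient of $\cA(M)$ without nontrivial closed $\cE$-stable subspaces. The map $M\to\cC(\cM)$ is injective with image of full rank, so
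\begin{equation}\label{MC}
M=M'=\cC(\cM)'.
\end{equation}
In particular $\cM$ is a non-abelian minimal closed ideal of $\cE\ltimes\cM$. By Theorem~\ref{CG}, $\cM=\cS\hot\Lambda(r,n)$, and we have a continuous homomorphism $\tau:\cE\to W(r,n)$. Its image is transitive, since an invariant ideal $J$ would give an $\cE$-stable subspace $\cS\hot J$.

\subsection{The action of $\fd$}

\begin{lemma}\label{dich}
The algebra $\fd$ acts transitively on $\Lambda(r,0)$. If its isotropy subalgebra $\fk$ is nonzero, then $\tau(\cA(L))=0$ and $n=0$.
\end{lemma}

\begin{proof}
Suppose $\fd$ preserves a nonzero proper ideal of $\Lambda(r,0)$, with preimage $J\subset\Lambda(r,n)$. The subspaces $\cS\hot J^k$ are nonzero and $\fd$-stable. For large $k$ they are killed by a finite set of $H$-generators of $V$, hence by all of $V$. This is impossible.

Let $0\ne a\in\fk$. The even vector field $\tau(a)$ vanishes at the origin, so it acts locally finitely on $W(r,n)^*$. Therefore $W(r,n)^*$ is a torsion $H$-module, and the $H$-linear map $W(r,n)^*\to L^\vee$ dual to $\tau|_{\cA(L)}$ is zero. Then $\tau(\fd)$ is transitive by itself. Since it is purely even, $n=0$.
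\end{proof}

Lemma~\ref{coind} now applies. With $\fg=\cS\otimes\Lambda(n)$ it gives
\[
\cM\simeq\Hom_{U(\fk)}(H,\fg),\qquad V\simeq\fg^*\otimes_{U(\fk)}H .
\]
Since $V$ is Noetherian and torsion-free, and $H$ is free over $U(\fk)$, the $U(\fk)$-module $\fg^*$ is finite and torsion-free.

If $\fk=0$, then $\fs=\cS$ is finite-dimensional and $\cM\simeq X\otimes\fs\otimes\Lambda(n)$. The action $\cA(L)\to\Der\cM$ corresponds to a homomorphism $L\to D(\fs,n)$. It has transitive image, because $\cM$ has no nontrivial closed $\cE$-stable ideals. It extends the embedding \eqref{MC}, since $\cA(M)$ acts on $\cM$ by inner derivations through the quotient map. It kills the centralizer of $M$, whose annihilation algebra acts on $\cM$ by zero. This is case (1).

\subsection{Derivations in the Cartan type case}

\begin{lemma}\label{inner}
A simple linearly compact Lie superalgebra $\cS$ has an open subspace $U$ such that every derivation with values in $U$ is inner.
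\end{lemma}

\begin{proof}
Choose a proper open subalgebra $\cS_0$ \cite{G}, \cite[Section 2.2]{FK}. Put $\cS_{-1}=\cS$ and $\cS_{k+1}=\{s\in\cS_k\mid[s,\cS]\subset\cS_k\}$ for $k\ge0$. This is an algebra filtration by open subspaces with zero intersection. Let $\fg_k=\cS_k/\cS_{k+1}$.

No nonzero element of $\fg_k$, $k\ge0$, commutes with the abelian superalgebra $\fg_{-1}$. So $\bigoplus_k\fg_k^*$ is generated by $\fg_{-1}^*$ over the Noetherian algebra $U(\fg_{-1})$, and its first $\fg_{-1}$-homology is finite-dimensional. Dually, there is $k_0\ge0$ such that for $k\ge k_0$ every $1$-cocycle $\fg_{-1}\to\fg_k$ is the bracket with an element of $\fg_{k+1}$.

Let $y$ be a derivation with $y\cS\subset\cS_k$, $k\ge k_0$. The identity $y[s,s']=[ys,s']\pm[s,ys']$ shows that $y\cS_0\subset\cS_{k+1}$, and that the induced map $\fg_{-1}\to\fg_k$ is a cocycle. Hence $(y-\ad s)\cS\subset\cS_{k+1}$ for some $s\in\cS_{k+1}$. Repeating this and passing to the limit, we see that $U=\cS_{k_0}$ works.
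\end{proof}

Now let $\fk\ne0$. Then $\fg=\cS$, and $\fk$ acts on it admissibly. By Lemma~\ref{dich}, $\cA(L)$ acts $\Lambda(r,0)$-linearly on $\cM$, so it acts on the quotient $\cS$. The elements that act on $\cS$ by inner derivations form a $\fk$-stable subspace, which is open by Lemma~\ref{inner}. Its annihilator is a finite-dimensional $\fk$-submodule of the torsion-free module $L^\vee$, hence zero.

So the action on $\cS$ is given by a homomorphism of $\fk$-algebras $\cA(L)\to\cS$. It lifts to a homomorphism of $\fd$-algebras $\rho:\cA(L)\to\Hom_{U(\fk)}(H,\cS)=\cM$. The elements $yu-[\rho(y),u]$, with $y\in\cA(L)$ and $u\in\cM$, span a $\fd$-stable space of maps $H\to\cS$ vanishing at $1$. Such a space is zero, so $y$ acts on $\cM$ as $\ad\rho(y)$. As before, the corresponding map $L\to\cC(\cM)=P$ extends \eqref{MC} and kills the centralizer of $M$. This is case (2), and Theorem~\ref{minimal} is proved.

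\section{Simple Lie pseudo-superalgebras}\label{s3}

\begin{theorem}\label{simple}
The map $(\fk,\cS,\varphi)\mapsto P(\fk,\cS,\varphi)'$ is a bijection from equivalence classes of admissible triples to isomorphism classes of finite simple Lie pseudo-superalgebras over $U(\fd)$. The ideal $P'$ has full rank in $P$.
\end{theorem}

\begin{proof}
Take an admissible triple, and let $\cM=\Hom_{U(\fk)}(H,\cS)$ and $V=\cM^*$. As a Lie superalgebra, $\cM\simeq\cS\hot\Lambda(r,0)$ with $r=\dim\fd/\fk$. By Lemma~\ref{ideals}, its unique maximal closed ideal is the kernel of evaluation at $1\in H$. Hence $\cM$ has no nontrivial closed $\fd$-stable ideals.

Let $V_t\neq V$ be the torsion of $V$. By \eqref{tf}, $\delta(V_t)\subset V\otimes V_t$. So the annihilator of $V_t$ is a nonzero closed $\fd$-stable ideal, and $V_t=0$. It follows that $P'\ne0$. Lemma~\ref{key}, with $\cD=\cM$ and $L=P$, shows that $P'$ has full rank and $P''=P'$. With $L=P'$, it shows that every nonzero ideal of $P'$ equals $P'$. So $P'$ is simple.

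Next, $V$ embeds in $(P')^\vee$ as an irreducible $\fd\ltimes\cA(P')$-submodule. It is therefore the submodule of Lemma~\ref{least}, so $P'$ determines the $\fd$-algebra $\cM$. In turn, $\fk$ is the stabilizer in $\fd$ of the maximal closed ideal of $\cM$, and the $\fk$-algebra $\cS$ is the quotient by that ideal. This proves injectivity.

Surjectivity is Theorem~\ref{minimal} with $M=L$, because $\Cur(\fs\otimes\Lambda(n))$ is not simple for $n>0$.
\end{proof}

\begin{example}
The derived algebra is needed even without an odd part. Let $\fd=\CC^2$ act by translations on Hamiltonian vector fields in the plane. Then $P=He$ is a pseudoalgebra of type $H$ from \cite{BDK}, with
\[
[e*e]=(\partial_1\otimes\partial_2-\partial_2\otimes\partial_1)\otimes_He
=(\partial_1\otimes1)\otimes_H\partial_2e-(\partial_2\otimes1)\otimes_H\partial_1e .
\]
Here $P'=H\partial_1e+H\partial_2e$ has codimension one and is not free.
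\end{example}

\section{Semisimple Lie pseudo-superalgebras}\label{s4}

\begin{theorem}\label{main}
Let $\fd$ be any finite-dimensional Lie algebra. A finite Lie pseudo-superalgebra over $U(\fd)$ is semisimple if and only if it is isomorphic to a subalgebra $L$ with
\begin{equation}\label{between}
\bigoplus_{i=1}^k\Cur(\fs_i\otimes\Lambda(n_i))\oplus\bigoplus_{j=1}^lP_j'
\ \subset\ L\ \subset\
\bigoplus_{i=1}^kD(\fs_i,n_i)\oplus\bigoplus_{j=1}^lP_j ,
\end{equation}
where the $\fs_i$ are finite-dimensional simple Lie superalgebras, $n_i\ge0$, the $P_j$ are of Cartan type, and the projection of $L$ to each $D(\fs_i,n_i)$ is transitive.

The left-hand side of \eqref{between} is the socle of $L$. The pairs $(\fs_i,n_i)$ and the triples defining the $P_j$ are determined by $L$ up to order and equivalence.
\end{theorem}

\subsection{Proof of Theorem~\ref{main}}
Let $L$ be semisimple. Take the direct sum of the homomorphisms given by Theorem~\ref{minimal} for its minimal ideals. Each is injective on one minimal ideal and kills the others. So the sum maps the socle isomorphically onto the left-hand side of \eqref{between}, and it is injective by Lemma~\ref{socle}.

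Conversely, let $L$ be as in \eqref{between}, and let $M$ be a summand on the left. Then $M=\cC(\cM)'$, and the matching summand on the right is $\cC(\cD)$, where $\cD=\Der\cM$ in the current case and $\cD=\cM$ otherwise. We apply Lemma~\ref{key} to the projection of $L$ to $\cC(\cD)$. By part (1), a closed subspace of $\cM$ stable under $\fd\ltimes\cA(L)$ is an ideal. It is $0$ or $\cM$, by Lemma~\ref{ideals} and transitivity in the current case, and by the proof of Theorem~\ref{simple} otherwise. By part (2), $M$ is a minimal ideal of $L$.

By part (3), a nonzero ideal $I$ of $L$ has $[I,M]\ne0$ for some such $M$. Then $I\supset M$, so $I$ is not abelian. Thus $L$ is semisimple and its minimal ideals are the summands $M$.

Finally, $P_j'$ determines its triple by Theorem~\ref{simple}, and is not a current algebra $\Cur(\fs\otimes\Lambda(n))$. The superalgebra $\fs\otimes\Lambda(n)$, and with it $\fs$ and $n$, is recovered as the $\fd$-invariants in $\cA(\Cur(\fs\otimes\Lambda(n)))$. \qed

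\subsection{The conformal case}
Let $\fd=\CC\partial$. In the notation of \cite{FKR}, $D(\fs,n)=\Cur(\Der\fs\otimes\Lambda(n))\rtimes W_n$. By \cite[Proposition 3.11]{FKR}, the only $P$ of Cartan type with $P\ne P'$ is $K_4$. So Theorem~\ref{main} has the same form as \cite[Theorem 5.1]{FKR}. There, however, transitivity is defined to mean that the image of $L$ in $H\otimes T$ has rank $n$. This implies the condition of Definition~\ref{trans}, but is strictly stronger.

\begin{example}\label{counter}
Let $n\ge2$ and $a=\sum_{i=1}^n\partial^{\,i-1}\otimes\partial/\partial\xi_i$. Since $[a*a]=0$,
\[
L=\Cur(\fs\otimes\Lambda(n))+\CC[\partial]a
\]
is a subalgebra of $D(\fs,n)$. It is transitive, hence semisimple. Its quotient by the socle has rank $1<n$, so no presentation of $L$ satisfies the rank condition.
\end{example}

\section{A further series of simple linearly compact superalgebras}\label{s5}

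By \emph{Kac's list} we mean the ten series $W$, $S$, $H$, $K$, $HO$, $SHO$, $KO$, $SKO$, $SHO^\sim$, $SKO^\sim$ and the five exceptional superalgebras, in the notation of \cite{CK1}. Put $\cO=\Lambda(m,0)$ and $\nu=\xi_1\cdots\xi_m$. We identify elements of $KO(m,m+1)$ with their generating functions.

\begin{theorem}\label{new}
For even $m\ge2$, the space
\[
SKO^\flat(m,m+1)=(1+\nu)\,SKO(m,m+1;1)
\]
is a simple closed subalgebra of $KO(m,m+1)$. It is not isomorphic to any member of Kac's list.
\end{theorem}

The construction imitates that of $SHO^\sim$ and $SKO^\sim$ in \cite[Section 1.2]{K2}, where $\nu$ is replaced by the product of all the odd variables. For earlier work on deformations of these superalgebras see \cite{ChK,LS}.

\subsection{Coordinates}
The superalgebra $KO(m,m+1)$ is the space of functions of $x_i,\xi_i$ and one more odd variable $\xi_{m+1}$, with reversed parity. We replace the last variable by $t=\frac12(\xi_{m+1}-\sum x_i\xi_i)$. Put $E=\sum_{i\le m}\xi_i\partial_{\xi_i}$ and $\Delta=\sum\partial_{x_i}\partial_{\xi_i}$. The usual bracket becomes
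\begin{multline}\label{br}
[f,g]=(1-E)f\,\partial_tg+(-1)^{p(f)}\partial_tf\,(1-E)g\\
-\sum_i\big(\partial_{x_i}f\,\partial_{\xi_i}g+(-1)^{p(f)}\partial_{\xi_i}f\,\partial_{x_i}g\big),
\end{multline}
where $p(f)$ is the parity of $f$ as a function. Up to a factor $\pm2$, the $\beta$-divergence becomes $\Delta+(E-b)\partial_t$, where
\[
b=m(1+\beta)/2 .
\]
By \emph{degree} we mean total degree in $\xi_1,\dots,\xi_m,t$. Write an element of degree $k$ as $f_0+tf_1$, with $f_0,f_1$ free of $t$. It lies in the divergence-free subalgebra $SKO'(m,m+1;\beta)$ exactly when
\begin{equation}\label{div}
\Delta f_0+(k-1-b)f_1=0,\qquad\Delta f_1=0 .
\end{equation}
For $\beta=1$ we have $b=m$ and $SKO'=SKO\oplus\CC t\nu$, where $SKO$ is the sum of the components of degree at most $m$. The \emph{principal grading} gives $x_i,\xi_i$ weight $1$ and $t$ weight $2$, and subtracts $2$.

We identify $Y=\sum Y_i\xi_i$ with the vector field $\sum Y_i\partial_{x_i}$. It acts by Lie derivative, so $[Y,\nu]=-(\Div Y)\nu$. For $h\in\cO$ put $\iota_h=\sum(\partial_{x_i}h)\partial_{\xi_i}$. Then $\iota_h\nu=\Delta(h\nu)$ and, for $f$ of degree $k$,
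\[
[h,f]=h\partial_tf-\iota_hf,\qquad[ht,f]=(k-1)hf-t\,\iota_hf .
\]

\subsection{Proof of Theorem~\ref{new}}
For $f,f'\in SKO=SKO(m,m+1;1)$ of degrees $k,k'$ put
\[
c(f,f')=[\nu f,f']+[f,\nu f']-\nu[f,f'] .
\]
This has degree $m+k+k'-1$, so it vanishes unless $k+k'\le2$. By skew-symmetry there are four cases. Let $h,h'\in\cO$. Elements of degree $1$ have the form $Y+gt$ with $g=\Div Y/m$.

\emph{Degrees $(0,0)$.} Here $c(h,h')=-h\iota_{h'}\nu-h'\iota_h\nu=-\Delta(hh'\nu)$.

\emph{Degrees $(1,0)$.} For $f=Y+gt$ we have $[f,h\nu]=\nu[f,h]-th\,\iota_g\nu$ and $[\nu f,h]=-gh\nu-tg\,\iota_h\nu$. So $c(f,h)=-gh\nu-t\Delta(gh\nu)$.

\emph{Degrees $(1,1)$.} We have $[f,\nu f']=Y(g')t\nu$ and $\nu[f,f']=(Y(g')-Y'(g))t\nu$. So $c=0$.

\emph{Degrees $(0,2)$.} Let $f'=f_0+tY$, so that $\Div Y=0$ and $\nu f'=0$. Then $[h\nu,f']=(Y(h)\pm h\Div Y)t\nu$ and $\nu[h,f']=Y(h)t\nu$. So $c=0$.

In every case $c(f,f')\in SKO$, by \eqref{div}. The elements $[\nu f,\nu f']$ and $\nu c(f,f')$ vanish: their degree exceeds $m+1$, except when $m=2$ and $k=k'=0$, and then they have degree $3$ and do not involve $t$. Therefore
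\begin{equation}\label{closed}
[(1+\nu)f,(1+\nu)f']=(1+\nu)\big([f,f']+c(f,f')\big),
\end{equation}
and $SKO^\flat$ is a closed subalgebra. For the principal filtration it has the same associated graded superalgebra as $SKO$. That superalgebra is simple, so $SKO^\flat$ is simple.

Let $\cS$ be $SKO^\flat$ or a member of Kac's list, in its standard realization by vector fields. Setting the odd variables to zero maps $\cS_\ev$ onto one of Cartan's simple Lie algebras $W_m$, $S_m$, $H_m$, $K_m$, where $m$ is the first index of $\cS$. Call this map $\pi$. Its kernel is the largest closed ideal of $\cS_\ev$ acting locally finitely on $\cS^*$, and automorphisms of $W_m$ are changes of coordinates. So the following property depends only on the isomorphism class of $\cS$:
\begin{quote}
$(*)$ If $\pi(\cS_\ev)=W_m$, then some $y\in\cS_\ev$ acts diagonalizably on $\cS^*$ and has $\pi(y)\equiv\sum x_i\partial_{x_i}$ modulo $\fm^2W_m$.
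\end{quote}
Every member of Kac's list satisfies $(*)$. Take $\sum x_i\partial_{x_i}$ for $W(m,n)$; $\sum x_i\partial_{x_i}+\frac mn\sum\xi_j\partial_{\xi_j}$ for $S(m,n)$; $\sum x_i\xi_i$ for $HO$ and $KO$; $\sum x_i\xi_i+\frac mbt$ for $SKO$ and $SKO^\sim$; and a multiple of the principal grading element in the remaining cases.

We show that $SKO^\flat$ does not satisfy $(*)$. Let $e=\sum x_i\xi_i+t\in SKO$. The operator $\ad e$ is diagonal on monomials and commutes with multiplication by $\nu$, so it preserves $SKO^\flat$. But $e\notin SKO^\flat$, because $(1-\nu)e=e-t\nu\notin SKO$.

Suppose $y$ is as in $(*)$. Then $y-e$ lies in the positive part $\mathfrak u$ of the principal filtration of $\CC e+SKO^\flat$. Since $\ad e$ is diagonalizable, successive conjugations by $\exp\mathfrak u$ bring $y$ to the form $e+z\in SKO^\flat$, with $z\in\mathfrak u$ and $[e,z]=0$. On the dual of $SKO^\flat$, the element $z$ is both diagonalizable and locally nilpotent. So $z$ centralizes $SKO^\flat$. Its leading term then commutes with the negative part of $KO$, which forces $z=0$. Thus $e\in SKO^\flat$, a contradiction. \qed

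\section{Admissible actions}\label{s6}

Admissibility of $(\fk,\cS,\varphi)$ involves only $\fk$, so we take $\fk=\fd$. Let $\cS$ belong to Kac's list or to the series $SKO^\flat$, with first index $m$. We omit $HO(2,2)\simeq S(2,1)$ and $SHO^\sim(2,2)\simeq H(2,1)$. The map $\pi$ extends to $(\Der\cS)_\ev\to W_m$. The letters $\chi,\psi$ denote characters of $\fd$, and $\HH^i_\chi=\HH^i(\fd,\CC_\chi)$.

\begin{theorem}\label{list}
\begin{enumerate}
\item A homomorphism $\varphi:\fd\to(\Der\cS)_\ev$ is admissible if and only if $\dim\fd=m$ and $\pi\varphi(\fd)$ is transitive.
\item Let $\dim\fd=m$. Each set of data in the table below defines an admissible $\varphi$. Up to automorphisms of $\cS$ there are no others, except for one additional class when $\cS=SHO(3,3)$ and $\fd=\fsl_2$.
\end{enumerate}
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|p{5.3cm}}
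$\cS$&$\fq$&data\\\hline
$W(m,n)$&$W_m\ltimes(\cO\otimes\mathfrak{gl}_n)$&none\\
$KO(m,m+1)$&$W_m\ltimes\cO$&none\\
$SKO^\sim(m,m+1)$, $E(4,4)$&$W_m$&none\\
$E(1,6)$&$W_1\ltimes(\cO\otimes\fsl_4)$&none\\
$E(3,6)$&$W_3\ltimes(\cO\otimes\fsl_2)$&none\\
$E(3,8)$&$W_3\ltimes(\cO\otimes\fsl_2)$&a point of an affine space over $\HH^3_0$\\
$K(m,n)$&$K_m\ltimes(\cO\otimes\mathfrak{so}_n)$&$\theta\in\fd^*$ with $\theta\wedge(d\theta)^{(m-1)/2}\ne0$\\
$H(m,n)$&$CH_m\ltimes(\cO\otimes\mathfrak{so}_n)$&$\chi$; a nondegenerate $2$-cocycle $\omega$ of $\fd$ with values in $\CC_\chi$\\
$S(m,0)$, $E(5,10)$&$CS_m$&$\chi$\\
$S(m,n)$, $n\ge1$&$(W_m\ltimes(\cO\otimes\fsl_n))\oplus\CC$&$\chi$; a class in $\HH^m_\chi$ if $n$ is even\\
$HO(m,m)$&$W_m\oplus\CC$&$\psi$\\
$SHO(m,m)$&$CS_m\oplus\CC$&$\chi,\psi$; a class in $\HH^{m-2j}_{\chi+j\psi}$ for each $j$ with $0<2j<m$\\
$SHO^\sim(m,m)$&$CS_m$&the same, with $2\chi+m\psi=0$\\
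$SKO(m,m+1;-1)$&$CS_m\ltimes\cO$&$\chi$\\
$SKO(m,m+1;\beta)$, $b\ne0$&$W_m\oplus\CC$&$\chi$; if $b$ is an even integer, a class in $\HH^{m-b+1}_\chi$ when $0<b\le m$, and a class in $\HH^{m-b}_\chi$ when $0<b<m$\\
$SKO^\flat(m,m+1)$&$W_m$&a class in $\HH^1_0$
\end{tabular}
\end{center}

The middle column is explained below. In it, $CS_m$ and $CH_m$ are $S_m$ and $H_m$ extended by the Euler field. Different data may give equivalent triples; for instance, $\theta$ and $\omega$ matter only up to a factor. For $m=1$ the table returns the list of \cite{FK}, with $S_{n,a}$ coming from $\chi$ and $\widetilde S_n$ from a nonzero class in $\HH^1_0$.

\subsection{Even derivations}
Put $\fp=(\Der\cS)_\ev$. For the graded members of Kac's list we use \cite[Proposition 1.8]{CK1}, which gives the following.
\begin{itemize}
\item For $W$, $K$, $KO$, $E(1,6)$, $E(3,6)$, $E(3,8)$ and $E(4,4)$, $\fp=\cS_\ev$.
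\item For $H$, $HO$ and $E(5,10)$, one adds the principal grading operator.
\item For $S$ and $SKO$, $\fp$ consists of the even elements of $W$, respectively $KO$, with constant divergence, respectively $\beta$-divergence.
\item For $SHO$, $\fp$ is spanned by $\sum x_i\partial_{x_i}$, $E$, and the $\Delta$-closed Hamiltonians of odd degree.
\end{itemize}
There are three exceptions: $S(1,2)$, $SKO(2,3;1)$ and $SHO(3,3)$. For these, $\fp$ has a direct summand $\fsl_2\subset\ker\pi$ of outer derivations, which integrates to automorphisms of $\cS$. The description above then gives the elements whose $\fsl_2$-component lies in a fixed Borel subalgebra.

We treat the three deformed series directly. By \cite[Section 3]{CK2}, $SHO^\sim$ and $SKO^\sim$ are obtained from the divergence-free subalgebras $SHO'\subset HO$ and $SKO(m,m+1;\frac{m+2}m)\subset KO$ by multiplying the volume form by $1-2\nu$ and $1+\nu\xi_{m+1}$ respectively. These subalgebras are the associated graded ones. Comparing degrees shows that the even parts do not change. By \eqref{closed}, the even part of $SKO^\flat$ is isomorphic to that of $SKO(m,m+1;1)$.

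\begin{lemma}
For $SHO^\sim$, $SKO^\sim$ and $SKO^\flat$, the algebra $\fp$ equals $\cS_\ev\oplus\CC\sum x_i\partial_{x_i}$, $\cS_\ev$ and $\cS_\ev\oplus\CC t\nu$ respectively.
\end{lemma}

\begin{proof}
The field $\sum x_i\partial_{x_i}$ rescales the odd symplectic form and the deformed volume form, so it normalizes $SHO^\sim$. (It is missing from the arXiv version of \cite[Proposition 1.8]{CK1}.) The element $t\nu=(1+\nu)e-e$ normalizes $SKO^\flat$.

Let $\cS_j$ be the principal filtration and $y\in\fp$. By continuity $y\cS_k\subset\cS_0$ for some $k\ge1$. Bracketing with $\cS_{-1}$ gives $y\cS_{k+j}\subset\cS_j$ by induction. So $y$ has a leading term, an even derivation of $\gr\cS$. These leading terms span a graded subalgebra. It does not contain the grading operator, for otherwise the eigenspaces of the corresponding $y$ would identify $\cS$ with the completion of $\gr\cS$.

The even derivations of $\gr\cS$ are given above; those of $SHO'$ restrict injectively to its derived algebra $SHO$. In each case the leading terms of the stated algebra already form a graded subalgebra that is maximal among those without the grading operator. Successive approximation finishes the proof.
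\end{proof}

In all cases $\pi(\fp)$ is $W_m$, $CS_m$, $CH_m$ or $K_m$. The subalgebra $\fp_0=\{y\mid\pi(y)(0)=0\}$ has codimension $m$ and preserves a filtration of $\cS$ by open subspaces: the principal one, or that of \cite[Theorem 3.4]{CK2} in the three exceptional cases. So $\fp_0$ acts locally finitely on $\cS^*$, and its elements exponentiate to automorphisms.

\subsection{Proof of Theorem~\ref{list}(1)}
Call a free $\cO$-module of finite rank with a compatible $\fd$-action a \emph{bundle}. Let $\Omega^k$ be the $k$-forms over $\cO$, and $Z^k$ the closed ones. The quotient $\fg=\pi(\cS_\ev)$ of the $\fd$-module $\cS$ is the image of an equivariant differential operator $R:B\to W_m$ of order at most one, defined on a bundle $B$. For $W_m$ take the identity. For $S_m$ take $d$ on $\Omega^{m-2}$, twisted by a character. For $H_m$ and $K_m$ take the map from Hamiltonians to vector fields.

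Suppose $\varphi$ is admissible. If $a\ne0$ and $\varphi(a)\in\fp_0$, then $\cS^*$ is torsion. So $\fd$ injects into $\fp/\fp_0$. If $\fd$ preserved a nonzero proper ideal $J\subset\cO$, the subspaces $R(J^kB)\subset\fm^{k-1}W_m$ would be nonzero and $\fd$-stable. As in Lemma~\ref{dich}, this contradicts the finiteness of $\fg^*\subset\cS^*$.

Conversely, suppose $\fd$ maps isomorphically onto $\fp/\fp_0$. The $\cS$-module $\cS^*$ is irreducible and each vector has an open annihilator. By the PBW theorem, $\cS^*=U(\fp)V_0$ for a finite-dimensional $V_0$, which we may take $\fp_0$-stable. Then $V_0$ generates $\cS^*$ over $H$. By Lemma~\ref{coind}, $B^*$ is free, and it contains $\fg^*\neq0$. So $\cS^*$ has positive rank. \qed

\subsection{Proof of Theorem~\ref{list}(2)}
Consider first the three exceptional cases. If $\fd$ is solvable, the $\fsl_2$-component of $\varphi$ can be conjugated into the Borel subalgebra. Otherwise $\fd=\fsl_2$, $\cS=SHO(3,3)$ and $\fp=CS_3\oplus\fsl_2$. The second component of $\varphi$ is then zero or an isomorphism, which is unique up to conjugacy. The first component is unique by Step 1 below. This gives the additional class. From now on we replace $\fp$ in these three cases by the subalgebra corresponding to the Borel subalgebra.

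Let $\fn\subset\fp$ be the following nilpotent ideal. For $W$ and $S$ it consists of the fields that raise the degree in $\xi$. For $H$ and $K$ it consists of the Hamiltonians of degree at least $4$ in $\xi$, and for the other series, of those of degree at least $3$. For $E(3,8)$ it is the abelian ideal $Z^2$ of the even part $W_3+(\cO\otimes\fsl_2)+Z^2$ \cite{CK1}. For the other exceptional superalgebras it is zero. The quotient $\fq=\fp/\fn$ is shown in the table. Degree defines a central series of $\fn$, with factors $\fn_1,\fn_2,\dots$.

By Lemma~\ref{coind}, a bundle is a sum of copies of the injective $H$-module $X$, so it has no higher $\fd$-cohomology. The invariants of $\Omega^\bullet\otimes\CC_\chi$ form the Chevalley--Eilenberg complex of $\CC_\chi$. The de Rham resolution therefore gives
\begin{equation}\label{coh}
\HH^i(\fd,Z^k\otimes\CC_\chi)=\HH^{k+i}_\chi\qquad(i\ge1,\ k\ge0).
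\end{equation}

\emph{Step 1: the map to $\pi(\fp)$.} By Lemma~\ref{coind}, $\pi\varphi$ identifies $\cO$ with $X$. If $\pi(\fp)=W_m$, this shows that $\pi\varphi$ is unique up to a change of coordinates. We choose it divergence-free, using an invariant volume form.

In the other cases the identification carries the structure preserved by $\pi(\fp)$ to $X$. This structure is a nonzero invariant of $\Omega^m\otimes\CC_\chi$, a nondegenerate invariant of $Z^2\otimes\CC_\chi$, or an invariant contact distribution. These are described by $\chi$, by $(\chi,\omega)$, and by $\theta$. All such data occur, by the formal Darboux theorems. Maps with the same data differ by a change of coordinates preserving the structure up to a factor. The groups of such changes are generated by exponentials of elements of $\pi(\fp_0)$, so they lift to automorphisms of $\cS$.

\emph{Step 2: the map $\bar\varphi$ to $\fq$.} A component of $\bar\varphi$ in $\cO\otimes\mathfrak c$ is a flat $\mathfrak c$-connection on the formal disc. It is removed by conjugation with $\exp(\fm\otimes\mathfrak c)$. A component in the summand $\CC$ is an arbitrary character.

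\emph{Step 3: lifting through $\fn$.} We lift one factor at a time. The obstruction at $\fn_j$ lies in $\HH^2(\fd,\fn_j)$. When it vanishes, the lifts modulo $\exp\fn_j$ form an affine space over $\HH^1(\fd,\fn_j)$.

For $W$, $H$, $K$, $HO$ and $KO$, every $\fn_j$ is a bundle, so the lift exists and is unique up to conjugacy. For $E(3,8)$, \eqref{coh} gives $\HH^2(\fd,\fn)=\HH^4_0=0$ and $\HH^1(\fd,\fn)=\HH^3_0$. In the next two paragraphs at most one factor has cohomology, and there is no obstruction because $\fq$ is a subalgebra of $\fp$.

For $S(m,n)$ with $n\geq 1$, write $\bar\varphi=\pi\varphi+\frac1n\chi\sum\xi_i\partial_{\xi_i}$. If $2j<n$, the divergence of $W(0,n)$ maps onto $\Lambda^{2j}(n)$. So $\fn_j$ maps onto the bundle $\Lambda^{2j}(n)\otimes W_m$, and the kernel is a bundle. If $2j=n$, then $\fn_j$ consists of the fields $\xi_1\cdots\xi_nY$ with $\Div Y=0$. This module is $Z^{m-1}\otimes\CC_\chi$, and it contributes $\HH^m_\chi$.

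For $SKO$, the factor $\fn_j$ is the space \eqref{div} with $k=2j+1$. If $2j\ne b$, the map $f\mapsto f_0$ identifies it with a bundle. If $2j=b$, write $\bar\varphi=\pi\varphi+\chi t/b$. Contraction with the volume form turns $\Delta$ into $\pm d$. So $(f_0,f_1)$ identifies $\fn_j$ with $(Z^{m-b-1}\oplus Z^{m-b})\otimes\CC_\chi$, where $Z^{-1}=0$, and \eqref{coh} applies. The same argument with $\chi=0$ covers $SKO^\sim$, where $b=m+1$ and all factors are bundles, and $SKO^\flat$, where $b=m$.

\emph{Step 4: $SHO$ and $SHO^\sim$.} Here several factors have cohomology. We use the action on semidensities (cf.\ \cite{Kh}). Let $\fn^+$ consist of all Hamiltonians of odd degree at least $3$. Let $\fq\ltimes\fn^+$ act on $A=\cO\otimes\Lambda(m)$ as follows: $CS_m$ acts by Lie derivative, $E$ acts naturally, and $f\in\fn^+$ acts by
\[
s\mapsto[f,s]+(\Delta f)s=\Delta(fs)+f\Delta s .
\]
Here the bracket is given by \eqref{br}. The annihilator of $1\in A$ is $\fp$. Induction on degree shows that the orbit of $1$ under $N^+=\exp\fn^+$ is $1+\Delta\fn^+$, and that its stabilizer is $\exp\fn$.

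The factors of $\fn^+$ are bundles. So every lift of $\bar\varphi$ to $\fq\ltimes\fn^+$ has the form $g^{-1}\bar\varphi g$ with $g\in N^+$. It takes values in $\fp$ exactly when $s=g\cdot1$ is killed by $\bar\varphi(\fd)$, and $s$ determines it up to $\exp\fn$.

Write $\bar\varphi=\pi\varphi+\frac12\psi E$, with $\chi$ as in Step 1. The component of degree $2j$ of $\Delta\fn^+$ is $Z^{m-2j}\otimes\CC_{\chi+j\psi}$ for $0<2j<m$, and is zero otherwise. So the invariant $s$ are exactly the collections of cocycles of degrees $m-2j$ with values in $\CC_{\chi+j\psi}$.

Suppose $s'-s=\Delta f$ with $f\in\fn^+$ invariant. Then $\exp f$ commutes with $\bar\varphi$, and $s'-(\exp f)s=\Delta f'$, where $f'$ is invariant and begins in higher degree than $f$. By induction, cohomologous collections give conjugate lifts. This proves the row $SHO$.

For $SHO^\sim$, the algebra $\fp$ is the subalgebra of the previous one spanned by $SHO_\ev$ and $\sum x_i\partial_{x_i}$. The latter field equals $\ad(\sum x_i\xi_i)+E$, on which $(\chi,\psi)$ takes the value $(-m,2)$. So $\varphi$ has values in this subalgebra exactly when $2\chi+m\psi=0$. \qed

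\end{document}
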